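\documentclass[11pt]{article}

\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{proof}

\newcommand{\SL}{\mathbin{/}}
\newcommand{\BS}{\mathbin{\backslash}}
\newcommand{\MALC}{\mathbf{MALC}}
\newcommand{\MALCs}{\mathbf{MALC}^{*}}
\newcommand{\ATIME}{\mathrm{ATIME}}
\newcommand{\MTIME}{\mathrm{MTIME}}
\newcommand{\DTIME}{\mathrm{DTIME}}
\newcommand{\DSPACE}{\mathrm{DSPACE}}
\newcommand{\NSPACE}{\mathrm{NSPACE}}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\val}[1]{\llbracket #1 \rrbracket}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\newtheorem{oldlemma}[oldtheorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{Lambek grammars with additives and alternating linear time}
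\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The languages generated by Lambek grammars with additive operations are characterized exactly.
It is proved that grammars with conjunction generate precisely the languages
accepted by alternating Turing machines in linear time,
and that one division and conjunction are enough for this.
Hence, a fixed grammar can generate a PSPACE-complete language.
It is also shown, without any complexity assumptions,
that these grammars are strictly stronger than conjunctive and Boolean grammars,
already over a one-symbol alphabet.
Grammars with both additives are equivalent to linear-time alternating machines
that can mark a nondeterministically chosen cell in one step,
and here one division and disjunction are enough.
Finally, we prove that disjunction cannot be eliminated unless Savitch's theorem can be improved.
These results answer questions of Kuznetsov and Okhotin.
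\end{abstract}

\section{Introduction}

This paper determines the expressive power of a family of categorial grammars
by relating it to a model from complexity theory, the alternating Turing machine.

A categorial grammar assigns syntactic categories to the symbols of an alphabet,
and accepts a string if the sequence of its categories yields the target category in a fixed logical calculus.
For the classical calculi, the power of this mechanism is known.
Bar-Hillel et al.~\cite{BGS} showed that basic categorial grammars generate exactly
the context-free languages without the empty string,
and Pentus~\cite{Pentus} proved the same for grammars over the calculus of Lambek~\cite{Lambek}.

Adding conjunction ($\wedge$) and disjunction ($\vee$) to the Lambek calculus
gives the \emph{multiplicative-additive Lambek calculus}, $\MALC$.
The study of its grammars has produced a series of lower bounds.
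Kanazawa~\cite{Kanazawa} represented all finite intersections of context-free languages,
as well as their images under symbol-to-symbol homomorphisms.
Kuznetsov~\cite{Kuznetsov} represented those \emph{conjunctive grammars} of Okhotin~\cite{Conjunctive}
that are in Greibach normal form.
The strongest result is due to Kuznetsov and Okhotin~\cite{KO}.
They proved that conjunctive grammars are equivalent to basic categorial grammars with conjunction,
embedded the latter into $\MALC$ using two divisions and either one of the additives,
and obtained a $\MALC$-grammar for an NP-complete language.
For other extensions of the Lambek calculus,
lower bounds in terms of nondeterministic linear time
were recently given by Pshenitsyn~\cite{Pshenitsyn} and by Moot~\cite{Moot}.

All these lower bounds lie within NP.
The derivability problem, on the other hand, is PSPACE-complete,
even for one division and one additive, as shown by Kanovich et al.~\cite{KKS2019}.
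That result concerns categories of unbounded size, whereas a grammar has only finitely many categories.
Kuznetsov and Okhotin~\cite{KO} accordingly posed three questions.
Can $\MALC$-grammars be separated from conjunctive grammars without assuming $\mathrm{P} \ne \mathrm{NP}$?
What natural bounds are there on their languages, and, in particular,
do they go beyond symbol-to-symbol images of conjunctive languages?
Can such a language be PSPACE-complete?

We replace the lower bounds by exact characterizations.
The definitions are recalled in Section~\ref{S:def}.
The main result, established in Section~\ref{S:conj}, is that Lambek grammars with conjunction
generate exactly the languages without the empty string in $\ATIME(n)$, alternating linear time.
One division and one category per symbol suffice.
This yields a PSPACE-complete language.
It also shows that the family is closed under complementation, although the calculus has no negation.
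A related automaton model with a PSPACE-complete language,
the shrinking alternating two-pushdown automaton, was studied by Otto and Moriya~\cite{OttoMoriya}.

The second result, in Section~\ref{S:sep}, is an unconditional separation.
Lambek grammars with conjunction simulate all \emph{Boolean grammars}~\cite{Boolean},
which are conjunctive grammars with negation,
and they generate a unary language in P that has no Boolean grammar.
The proof is by diagonalization.
As noted by Kuznetsov and Okhotin~\cite{KO}, the obstacle to a separation was the lack of methods
for proving that a language is not conjunctive; see also Okhotin~\cite{Survey}.

In Section~\ref{S:disj}, we characterize arbitrary $\MALC$-grammars
by linear-time alternating machines with one extra instruction,
and show that each of them can be rewritten using only one division and disjunction.
This completes the classification of all sets of connectives containing a division.
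Section~\ref{S:savitch} explains the need for the extra instruction:
removing it would improve the theorem of Savitch~\cite{Savitch}.
Finally, Section~\ref{S:empty} deals with the empty string and with distributivity.

Thus all three questions are answered.
The only conditional answer is the one about homomorphic images,
which assumes $\mathrm{NP} \ne \mathrm{PSPACE}$.

\section{Lambek Grammars and Alternating Machines}\label{S:def}

\emph{Categories}, or formulae, are built from primitive categories
using the binary connectives $\cdot$, $\BS$, $\SL$, $\wedge$ and $\vee$.
A \emph{sequent} $\Gamma \to D$ consists of a sequence of categories, the antecedent,
and one category, the succedent.
The calculus $\MALCs$ has the axioms $A \to A$ and the rules in Figure~\ref{F:rules}.
The calculus $\MALC$ additionally requires all antecedents to be non-empty.
It is the calculus used until Section~\ref{S:empty}, unless stated otherwise.

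\begin{figure}[t]
\[
\infer[({\BS}{\to})]{\Gamma, \Pi, A \BS B, \Delta \to D}{\Pi \to A & \Gamma, B, \Delta \to D}
\quad
\infer[({\to}{\BS})]{\Pi \to A \BS B}{A, \Pi \to B}
\quad
\infer[({\cdot}{\to})]{\Gamma, A \cdot B, \Delta \to D}{\Gamma, A, B, \Delta \to D}
\]
\[
\infer[({\SL}{\to})]{\Gamma, B \SL A, \Pi, \Delta \to D}{\Pi \to A & \Gamma, B, \Delta \to D}
\quad
\infer[({\to}{\SL})]{\Pi \to B \SL A}{\Pi, A \to B}
\quad
\infer[({\to}{\cdot})]{\Gamma, \Delta \to A \cdot B}{\Gamma \to A & \Delta \to B}
\]
\[
\infer[({\wedge}{\to})]{\Gamma, A_1 \wedge A_2, \Delta \to D}{\Gamma, A_i, \Delta \to D}
\qquad
\infer[({\to}{\wedge})]{\Pi \to A_1 \wedge A_2}{\Pi \to A_1 & \Pi \to A_2}
\]
\[
\infer[({\vee}{\to})]{\Gamma, A_1 \vee A_2, \Delta \to D}{\Gamma, A_1, \Delta \to D & \Gamma, A_2, \Delta \to D}
\qquad
\infer[({\to}{\vee})]{\Pi \to A_1 \vee A_2}{\Pi \to A_i}
\]
\caption{Rules of the Lambek calculus with additives}\label{F:rules}
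\end{figure}

The formula introduced by a rule is its \emph{principal} formula.
The \emph{size} of a sequent is the number of occurrences of primitive categories and connectives in it.
Each premise of a rule is smaller than the conclusion.
The cut rule is admissible in both calculi~\cite{Lambek,Kanazawa}.
Consequently, the rules $({\to}{\BS})$, $({\to}{\SL})$ and $({\to}{\wedge})$ are invertible,
and a subformula may be replaced by an \emph{equivalent} (mutually derivable) one.
We use the standard equivalence
\begin{equation}\label{E:equiv}
	(B \SL A_1) \wedge (B \SL A_2) \equiv B \SL (A_1 \vee A_2).
\end{equation}

A \emph{$\MALC$-grammar} assigns finitely many categories to each symbol of an alphabet $\Sigma$,
and has a target category $D$.
It generates $a_1 \ldots a_n$ if $A_1, \ldots, A_n \to D$ is derivable
for some categories $A_i$ assigned to $a_i$.
If only $\SL$ and $\wedge$ are used, it is a \emph{$(\SL,\wedge)$-grammar},
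and similarly for other sets of connectives.

\begin{example}\label{Ex:queue}
The following derivation is valid in $\MALCs$, and also in $\MALC$ if $\Gamma$ is non-empty.
\[
\infer{s \SL \bigl((s \SL C_1) \wedge (s \SL C_2)\bigr), \Gamma \to s}{
	\infer{\Gamma \to (s \SL C_1) \wedge (s \SL C_2)}{
		\infer{\Gamma \to s \SL C_1}{\Gamma, C_1 \to s}
		&
		\infer{\Gamma \to s \SL C_2}{\Gamma, C_2 \to s}}
	& s \to s}
\]
Read upwards, it treats the antecedent as a queue:
the first formula is removed, and a universally chosen formula is appended at the end.
With a single conjunct, the first formula is the relative double negation $s \SL (s \SL C)$,
used, up to symmetry, by Buszkowski~\cite{Buszkowski} and by Kanovich et al.~\cite{KKS2019}.
\end{example}

Non-derivability will be proved using a simple form of the phase semantics of Girard~\cite{Girard}.
Fix an alphabet $\Omega$ and a set of \emph{closure conditions},
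which are pairs $(v,V)$ with $v \in \Omega^*$ and $V \subseteq \Omega^*$.
A language $X \subseteq \Omega^*$ is \emph{closed} if $\alpha V \beta \subseteq X$ implies $\alpha v \beta \in X$,
for each such pair and all $\alpha, \beta \in \Omega^*$.
A \emph{model} assigns a closed language $\val{p}$ to each primitive category $p$. Then
\[
	\val{B \SL A} = \{ \alpha \mid \alpha \val{A} \subseteq \val{B} \},
	\qquad
	\val{A \wedge B} = \val{A} \cap \val{B},
\]
and $\val{A \vee B}$ is the least closed language containing $\val{A} \cup \val{B}$.
All these languages are closed.

\begin{lemma}\label{L:sound}
If a sequent $A_1, \ldots, A_n \to D$ using only $\SL$, $\wedge$, $\vee$ is derivable in $\MALCs$,
then $\val{A_1} \cdots \val{A_n} \subseteq \val{D}$ in every model.
\end{lemma}
\begin{proof}
Induction on the derivation. All rules except $({\vee}{\to})$ are immediate.
For that rule, note that $\{ \gamma \mid \alpha\gamma\beta \in \val{D} \}$ is closed for any fixed $\alpha, \beta$.
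If it contains the values of both disjuncts, it therefore contains the value of their disjunction.
\end{proof}

In particular, equivalent categories have the same value.

An \emph{alternating Turing machine}, introduced by Chandra et al.~\cite{CKS},
has existential and universal states.
An existential configuration leads to acceptance if some successor does,
and a universal one if all successors do.
All our machines have several tapes, and all complexity classes allow constant factors.
Thus $\ATIME(n)$ consists of the languages accepted by alternating machines
that halt in $O(n)$ steps on every branch.
Since a clock can be added, it is enough that accepted inputs have accepting trees of depth $O(n)$.
This class is closed under Boolean operations and reversal.

\begin{oldtheorem}[Chandra et al.~\cite{CKS}]\label{T:CKS}
$\ATIME(n) \subseteq \DSPACE(n)$, and alternating polynomial time equals $\mathrm{PSPACE}$.
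\end{oldtheorem}

We say that a machine \emph{checks} a condition if it branches universally,
with one branch testing the condition and halting, and the other continuing the computation.
The running times of different checks do not add up.
We also use a \emph{deque}, a string with insertions and deletions at both ends.
It is stored on two stacks; when a symbol is needed from an empty stack, the other stack is split in halves.
By the usual amortization, $t$ operations on a deque of initial length $n$ take $O(n+t)$ steps.

\section{Equivalence of Lambek Grammars with Conjunction and Alternating Linear Time}\label{S:conj}

The embedding of conjunctive grammars by Kuznetsov and Okhotin~\cite{KO}
is strengthened to the following equivalence.

\begin{theorem}\label{T:conj}
For a language $L \subseteq \Sigma^+$, the following conditions are equivalent:
\begin{enumerate}
\item $L$ is generated by a $(\cdot,\BS,\SL,\wedge)$-grammar;
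\item $L$ is generated by a $(\SL,\wedge)$-grammar with one category per symbol;
\item $L \in \ATIME(n)$.
\end{enumerate}
\end{theorem}

The construction of a grammar relies on a known representation of nondeterministic linear time.

\begin{oldtheorem}[Book and Greibach~\cite{BookGreibach}]\label{T:BG}
Every language accepted by a nondeterministic multitape Turing machine in linear time
is the image of an intersection of three context-free languages under a symbol-to-symbol homomorphism.
\end{oldtheorem}

It gives a normal form for alternating linear time, consisting of four left-to-right passes over the string.
For a non-terminal $p$ of a context-free grammar,
let $D_p$ be the set of all sequences of rules that form a leftmost derivation of a terminal string from $p$.

\begin{lemma}\label{L:tower}
Let $K_0 \subseteq \Sigma_0^+$ be in $\ATIME(n)$.
Then there are languages $K_i \subseteq \Sigma_i^+$, for $1 \leqslant i \leqslant 4$,
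with $\Sigma_0, \ldots, \Sigma_4$ pairwise disjoint, that have the following properties.
\begin{enumerate}
\item
For $i<4$, each $d \in \Sigma_i$ has a non-empty family $\Opt(d)$ of non-empty subsets of $\Sigma_{i+1}$,
called its \emph{options}, such that $d_1 \ldots d_n \in K_i$ if and only if
\begin{equation}\label{E:game}
	\exists E_1 \in \Opt(d_1)\ \forall e_1 \in E_1 \ \ldots\
	\exists E_n \in \Opt(d_n)\ \forall e_n \in E_n \colon \quad e_1 \ldots e_n \in K_{i+1}.
\end{equation}
\item
$\Sigma_4$ is the set of rules of a context-free grammar in Greibach normal form,
whose initial symbol $s$ occurs in no right-hand side, and $K_4 = D_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Disjointness is achieved by renaming.

\emph{Pass 1.}
Let a machine for $K_0$ halt within $cn$ steps, with two possible transitions at each step.
Let two players alternately choose bits $x_1, y_1, \ldots, x_{cn}, y_{cn}$.
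These define a computation that follows $x_t$ if step $t$ is existential, and $y_t$ if it is universal.
The input is accepted if and only if the first player can force this computation to accept.
Let $\Sigma_1 = \Sigma_0 \times \{0,1\}^{2c}$, so that each symbol records $c$ rounds,
and let $K_1$ consist of the strings that record an input and an accepting computation on it.
For each strategy of the first player for $c$ rounds, $d$ has one option:
the set of all pairs $(d,z)$ in which $z$ agrees with the strategy.

\emph{Pass 2.}
Since $K_1 \in \DTIME(n)$, Theorem~\ref{T:BG} gives $K_1 = h(K_2)$,
where $K_2 = F_1 \cap F_2 \cap F_3$ and the languages $F_j \subseteq \Sigma_2^+$ are context-free.
After adding unused symbols, $h \colon \Sigma_2 \to \Sigma_1$ is surjective.
The options of $d$ are the singletons $\{e\}$ with $h(e)=d$.

\emph{Pass 3.}
Let $\Sigma_3 = \Sigma_2 \times \{1,2,3\}$, and let $\{d\} \times \{1,2,3\}$ be the only option of $d$. Define
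\[
	K_3 = \{ (d_1,j_1) \ldots (d_n,j_n) \mid d_1 \ldots d_n \in F_{j_1} \}.
\]

\emph{Pass 4.}
The language $K_3$ is context-free.
Take a grammar for it in the normal form of Greibach~\cite{Greibach},
with rules $p \to d q_1 \ldots q_l$ and with $s$ in no right-hand side.
Adding an unreachable non-terminal ensures that every $d \in \Sigma_3$ occurs in some rule.
The options of $d$ are the singletons $\{e\}$, where $e$ is a rule containing $d$.
\end{proof}

Let $\Lambda = \Sigma_0 \cup \ldots \cup \Sigma_4$, and regard the non-terminals as primitive categories.
Each symbol in $\Lambda$ is given a category, starting from $\Sigma_4$:
\begin{align*}
	C_e &= (\ldots(p \SL q_l) \SL \ldots) \SL q_1
		&& \text{for } e = (p \to d q_1 \ldots q_l) \in \Sigma_4, \\
	C_d &= \bigwedge_{E \in \Opt(d)} \Bigl( s \SL \bigwedge_{e \in E} (s \SL C_e) \Bigr)
		&& \text{for } d \in \Lambda - \Sigma_4.
\end{align*}
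For a string $\gamma$, the sequence of the categories of its symbols is denoted by $C_\gamma$.

A language $X$ is said to \emph{obey} a rule $V \Rightarrow v$ if $V \subseteq X$ implies $v \in X$.
Let $W$ be the least language that contains $K_4$ and obeys, for all strings $\alpha$, the rule
\begin{equation}\tag{R0}
	\alpha E \Rightarrow d\alpha \qquad (d \in \Lambda - \Sigma_4,\ E \in \Opt(d)).
\end{equation}

\begin{lemma}\label{L:cat}
\begin{enumerate}
\item[(a)] $W \cap \Sigma_0^+ = K_0$.
\item[(b)] If $\gamma \in W$, then $C_\gamma \to s$ is derivable in $\MALCs$, and also in $\MALC$ if $|\gamma| \geqslant 2$.
\item[(c)] Suppose that, in a model over $\Omega \supseteq \Lambda$, we have $\val{p}=D_p$ for all non-terminals $p \ne s$,
while $\val{s}$ contains $K_4$ and obeys {\rm (R0)} for all $\alpha \in \Omega^*$.
Then $d \in \val{C_d}$ for all $d \in \Lambda$.
\item[(d)] Each $C_d$ is equivalent to a category using only $\SL$ and $\vee$.
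\end{enumerate}
\end{lemma}
\begin{proof}
(a) Clearly, $W \cap \Sigma_4^+ = K_4$.
For $d \notin \Sigma_4$, minimality implies that $d\alpha \in W$ if and only if
$\alpha E \subseteq W$ for some $E \in \Opt(d)$.
Applying this $n$ times to a string in $\Sigma_i^n$ gives condition~\eqref{E:game}, with $W$ in place of $K_{i+1}$.
Hence $W \cap \Sigma_i^+ = K_i$, by downward induction on $i$.

(b) For $\gamma \in D_p$, the sequent $C_\gamma \to p$ is derived using $({\SL}{\to})$, by induction on $|\gamma|$.
Each application of (R0) is simulated as in Example~\ref{Ex:queue}, followed by $({\wedge}{\to})$.
Since (R0) preserves length, $\alpha$ is always non-empty if $|\gamma| \geqslant 2$.

(c) For $e = (p \to d q_1 \ldots q_l)$, no $q_j$ equals $s$,
and so $e \val{q_1} \cdots \val{q_l} \subseteq D_p \subseteq \val{p}$. This means that $e \in \val{C_e}$.
Now let $d \in \Sigma_i$, and assume the statement for $\Sigma_{i+1}$.
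If $E \in \Opt(d)$ and $\alpha \in \val{\bigwedge_{e \in E} (s \SL C_e)}$,
then $\alpha E \subseteq \val{s}$, whence $d\alpha \in \val{s}$. Thus $d \in \val{C_d}$.

(d) By~\eqref{E:equiv}, $C_d \equiv s \SL \bigvee_{E \in \Opt(d)} (s \SL \bigvee_{e \in E} C_e)$ for $d \notin \Sigma_4$, and induction applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:conj}]
The implication from (2) to (1) is trivial.

{\bf From (3) to (2).}
Apply the construction to $K_0 = L$.
Assign $C_a \wedge s$ to a symbol $a$ if $a \in L$, and $C_a$ otherwise. The target is $s$.
By Lemma~\ref{L:cat}(a,b), all strings in $L$ are generated; those of length 1 use the extra conjunct.
Conversely, take the model over $\Lambda$ without closure conditions,
with $\val{s}=W$ and $\val{p}=D_p$ for $p \ne s$.
By Lemma~\ref{L:cat}(a,c), every symbol belongs to the value of the category assigned to it.
By Lemma~\ref{L:sound}, every generated string is in $W$, and hence in $L$.

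{\bf From (1) to (3).}
The machine guesses the categories of the input symbols and searches for a derivation from the bottom up.
Only finitely many formulae can occur, so each is treated as a tape symbol.
A derivation has depth $O(n)$, but consecutive rules may be applied far apart.
We shall group the rules into phases, so that each phase takes time proportional to the resulting decrease in size.

The antecedent of the current sequent $\Gamma \to D$ is kept in a deque, and the succedent in the finite control.
An empty antecedent causes rejection.
If $D$ is a division or a conjunction, the phase consists of the corresponding invertible rule,
with a universal choice of a premise. This takes $O(1)$ operations.

Let $D$ be primitive or a product, and consider a derivation of $\Gamma \to D$.
Its \emph{trunk} is the path that goes up from the root through left rules,
taking the right premise at $({\BS}{\to})$ and $({\SL}{\to})$,
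until it meets an axiom or a conclusion of $({\to}{\cdot})$.
Along the trunk, the antecedent is rewritten by steps of the form
\[
	A_1 \wedge A_2 \leadsto A_i, \qquad
	A \cdot B \leadsto A,B, \qquad
	\Pi, A \BS B \leadsto B, \qquad
	B \SL A, \Pi \leadsto B.
\]
The segment being replaced is the \emph{redex}.
The \emph{offshoots} are the premises $\Pi \to A$ of these steps,
and the two premises of the final $({\to}{\cdot})$, if there is one.
Choose a derivation whose trunk has the least number of steps, $r$.
An occurrence of a formula is \emph{old} if it is a member of $\Gamma$ that is never principal in the trunk.

\begin{claim}
The old formulae in any one offshoot form a contiguous segment of its antecedent, and also of $\Gamma$.
\end{claim}

Indeed, let $F$ and $G$ be old formulae in the same offshoot.
Until this offshoot is split off, no redex contains $F$ or $G$.
Every earlier step therefore takes place either strictly between them,
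or outside the segment from $F$ to $G$.
The steps of the former kind can be removed from the trunk and performed, with the same left premises,
at the bottom of the derivation of the offshoot.
The remaining steps stay valid.
By the minimality of $r$, there are no steps between $F$ and $G$, which proves the claim.

Let $\Theta$ be the longest of these segments, or the empty sequence if there are none.
Write $\Gamma = \Gamma', \Theta, \Gamma''$, and let $\ell$ be the number of formulae in $\Gamma'$ and $\Gamma''$.
Every step removes a connective originating in $\Gamma'$ or $\Gamma''$, so $r = O(\ell)$.
Furthermore, any offshoot receives at most $|\Theta|$ members of $\Gamma$ intact,
and each of the other members contributes at least 1 to the decrease in size.
Hence \emph{every offshoot is smaller than $\Gamma \to D$ by at least $\max(\ell,1)$.}

The phase is carried out as follows.
The machine guesses $\Gamma'$ and $\Gamma''$, removes them from the deque,
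and writes $\Gamma' \,\square\, \Gamma''$ on a work tape.
The symbol $\square$ stands for the rest of the deque, and is omitted if the rest is empty.
The machine guesses and performs the steps of the trunk, never using $\square$ as a principal formula,
and copies the offshoots to another tape.
It verifies that the trunk ends correctly, and universally chooses an offshoot, accepting if there are none.

\begin{claim}
The steps of the trunk can be performed in time $O(\ell+1)$.
\end{claim}

Let $p_t$ be the number of symbols to the left of the $t$-th redex, and let $l_t$ be the length of this redex,
counting $\square$ as one symbol.
Each symbol is consumed at most once, so $\sum l_t \leqslant \ell+1+2r$.
If $p_{t+1} + l_{t+1} \leqslant p_t$, then steps $t$ and $t+1$ can be exchanged without affecting the offshoots,
and this decreases $(p_1, \ldots, p_r)$ lexicographically.
We may thus assume that $p_t - p_{t+1} < l_{t+1}$ for all $t$.
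(This reordering is familiar from time-bounded grammars, see Book~\cite{Book}.)
Keep the string on two stacks that meet at the left end of the current redex.
This point moves left by at most $\sum l_t$ positions in total.
The string always has length $O(\ell+1)$, so the total movement to the right is also $O(\ell+1)$.
The claim follows.

If the chosen offshoot contains $\square$, the formulae on its two sides are pushed onto the deque,
in $O(\ell+1)$ operations.
Otherwise, the deque is first emptied. This takes $|\Theta|$ further operations,
but then the size also decreases by at least $|\Theta|$.
In both cases, the cost of the phase is proportional to the decrease in size.
Thus every generated string has an accepting tree of depth $O(n)$.
Conversely, whatever the guesses, an accepting tree describes a correct derivation.
\end{proof}

\begin{corollary}\label{C:pspace}
Some $(\SL,\wedge)$-grammar generates a $\mathrm{PSPACE}$-complete language.
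Unless $\mathrm{NP}=\mathrm{PSPACE}$, this language is not an image of a conjunctive language
under a symbol-to-symbol homomorphism.
\end{corollary}
\begin{proof}
By Theorem~\ref{T:CKS}, some alternating machine $M$ accepts a PSPACE-complete language in polynomial time.
The language $\{ w \#^j \mid j \geqslant 1,\ M \text{ accepts } w \text{ within } j \text{ steps} \}$
is PSPACE-complete and belongs to $\ATIME(n)$.
Conjunctive languages are in P~\cite{Conjunctive}, so their symbol-to-symbol images are in NP.
\end{proof}

\begin{corollary}
The languages generated by $(\cdot,\BS,\SL,\wedge)$-grammars are deterministic context-sensitive,
and their family is closed under complementation with respect to $\Sigma^+$.
\end{corollary}

\section{Separation from Conjunctive and Boolean Grammars}\label{S:sep}

A Boolean grammar is a context-free grammar whose rules may use conjunction and negation.
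Conjunctive grammars are the special case without negation.
All that we need about them is the binary normal form, which can be stated as follows.

\begin{oldtheorem}[Okhotin~\cite{Boolean}]\label{T:bnf}
Let $L \subseteq \Sigma^+$ be generated by a Boolean grammar.
Then there are a finite set $N$ of predicates on $\Sigma^+$, a predicate $S \in N$ defining $L$,
and Boolean functions $f_A$, such that, for all $A \in N$ and $|w| \geqslant 2$,
\begin{equation}\label{E:rec}
	A(w) = f_A\Bigl( \bigl( \exists u,v \in \Sigma^+ \colon w=uv,\ B(u),\ C(v) \bigr)_{B,C \in N} \Bigr).
\end{equation}
\end{oldtheorem}

The functions $f_A$ and the values $A(a)$, for $a \in \Sigma$, determine the predicates uniquely.
We call these data, together with $S$, a \emph{system}.

\begin{theorem}\label{T:sep}
Every language without the empty string generated by a Boolean grammar is generated by a $(\SL,\wedge)$-grammar.
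There is a language $U \subseteq a^+$, decidable in polynomial time,
that is generated by a $(\SL,\wedge)$-grammar, but by no Boolean grammar.
\end{theorem}
\begin{proof}
By Theorem~\ref{T:conj}, we may construct machines instead of grammars.

{\bf The inclusion.}
An alternating machine verifies a claimed value of $A(w)$ in rounds.
In one round, it guesses arguments on which $f_A$ has this value,
and universally chooses one of them, indexed by $(B,C)$.
If that argument is claimed to be true, it guesses a partition $w=uv$,
and universally chooses to verify $B(u)$ or $C(v)$.
If it is claimed to be false, it chooses the partition universally,
and existentially chooses to verify $\neg B(u)$ or $\neg C(v)$.

Keep $w$ in a deque. A partition whose shorter part has length $j$ is selected in $O(j)$ operations,
by removing symbols from both ends simultaneously and then returning those from one end.
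Passing to the longer part costs $O(j)$, and passing to the shorter part costs $O(|w|)$.
In both cases the cost is proportional to the decrease in length, so the total time is linear.

{\bf The separation.}
The constant in this linear bound depends on the system.
Over a one-symbol alphabet, we shall remove the dependence and then diagonalize.
The method is the depth reduction of Valiant~\cite{Valiant},
used in the spirit of the speed-ups by alternation of Paul et al.~\cite{PPST} and of Dymond and Tompa~\cite{DT}.

Write $A(m)$ for $A(a^m)$.
Encode systems over $\{a\}$ by binary strings that list their truth tables.
Allow padding, so that every system has codes of all sufficiently large lengths.
For a number $n$ with $k$ binary digits, let $g = \lfloor \log_2 k \rfloor$,
and let $G_n$ be the system encoded by the last $g$ digits of $n$.
If they are not a code, let $G_n$ be a fixed system with one predicate. Define
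\[
	U = \{ a^n \mid n \geqslant 1,\ S(n) \text{ is false in } G_n \}.
\]
Every system equals some $G_n$, so $U$ has no Boolean grammar.
Evaluating~\eqref{E:rec} for $m = 2, \ldots, n$ decides $U$ in polynomial time.
It remains to prove that $U \in \ATIME(n)$.

Let $r = 2\lceil \log_2 k \rceil$.
Disregarding finitely many $n$, assume that $|N| \leqslant g$, $r<k$ and $2g^3 r \leqslant k$.
For $1 \leqslant i<m \leqslant n$, the \emph{label} of the pair $(i,m)$
is the most significant position in which the $k$-digit notations of $i$ and $m$ differ.
A \emph{hint} consists of a set $R$ of $r$ positions,
a set $I \subseteq \{2, \ldots, n\}$ with $|I| \leqslant n/g$,
and a truth value for each pair $(A,m) \in N \times I$.
It is written in $O(n)$ symbols, as $R$ followed by the characteristic vector of $I$,
with the truth values inserted after the elements of $I$.

A hint defines modified predicates $A'$ on $\{1, \ldots, n\}$.
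Let $A'(1)=A(1)$. For $m \in I$, let $A'(m)$ be the value given in the hint.
For all other $m$, use~\eqref{E:rec} with the modified predicates,
admitting only those partitions $m=i+j$ for which neither $(i,m)$ nor $(j,m)$ has its label in $R$.

\begin{claim}\label{Cl:hint}
For some hint, $A'(m)=A(m)$ for all $A \in N$ and $m \leqslant n$.
\end{claim}

For all $m \leqslant n$ and $B,C \in N$, fix one partition $m=i+j$ with $B(i)$ and $C(j)$ true, if any exists.
This gives at most $2g^2 n$ pairs $(i,m)$, $(j,m)$.
Let $R$ consist of the $r$ positions that occur least often as their labels.
At most $2g^2 n r/k \leqslant n/g$ of the pairs have labels in $R$.
Let $I$ be the set of second components of these pairs, supplied with the correct values.
For $m \notin I$, all the fixed partitions are admitted, and the claim follows by induction on $m$.

\begin{claim}\label{Cl:fast}
Given any hint, a claimed value of $A'(m)$ can be verified in alternating time $O(n)$,
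with a constant independent of $G_n$.
\end{claim}

Use the rounds described above, now with $m$ written in binary.
In each round, first guess whether $m \in I$, and check the guess by a linear-time scan of the hint.
If $m \in I$ or $m=1$, look up the value and halt.
Otherwise, carry out the round using admitted partitions only, which takes $O(k^2)$ steps.
Suppose that the round passes from $m$ to $i$.
The highest digit in which these numbers differ is outside $R$.
Hence the number obtained by deleting the digits in $R$ strictly decreases.
There are thus at most $2^{k-r} \leqslant 2n/k^2$ rounds, which proves the claim.

On input $a^n$, the machine for $U$ computes $n$ in binary and guesses a hint.
It checks that the predicates $A'$ satisfy the unrestricted recurrence~\eqref{E:rec}.
For this, it universally chooses $A$ and $m$, with $2 \leqslant m \leqslant n$, guesses a truth value,
and verifies that both sides have this value.
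The left-hand side is handled by Claim~\ref{Cl:fast},
and the right-hand side by one unrestricted round followed by Claim~\ref{Cl:fast}.
Finally, the machine verifies that $S'(n)$ is false.
A hint that passes the check has $A'=A$, because the solution of the recurrence is unique,
and some hint passes it by Claim~\ref{Cl:hint}.
So the machine accepts $U$ in linear time.
\end{proof}

In particular, by Theorem~\ref{T:CKS}, Boolean grammars generate
a proper subfamily of $\mathrm{P} \cap \DSPACE(n)$.

\section{Lambek Grammars with Disjunction and Marking Machines}\label{S:disj}

The rule $({\vee}{\to})$ branches a derivation at an arbitrary place in the antecedent,
and the place of the next rule may depend on the branch.
This is reflected in the following machine model.

A \emph{marking machine} is an alternating Turing machine with a fixed number of additional tapes, called \emph{cards}.
On inputs of length $n$, each card has $cn$ cells between end-markers, for a constant $c$.
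Initially, all cells are unmarked.
A card has an ordinary two-way head, which can only read.
The machine may have \emph{marking states}, each associated with a card.
In such a state, it existentially chooses any unmarked cell of that card, marks it,
and enters a prescribed next state. This takes one step, and no head moves.
If there is no unmarked cell, the branch rejects.
Let $\MTIME(n)$ be the class of languages accepted by marking machines in time $O(n)$.

\begin{theorem}\label{T:disj}
For a language $L \subseteq \Sigma^+$, the following conditions are equivalent:
\begin{enumerate}
\item $L$ is generated by a $\MALC$-grammar;
\item $L$ is generated by a $(\SL,\vee)$-grammar;
\item $L \in \MTIME(n)$.
\end{enumerate}
\end{theorem}

Marks cannot be erased, but a card can still hold rewritable data, by a known code for write-once memory.
A \emph{register} is a block of $2^\ell$ cells, numbered by the vectors in $\{0,1\}^\ell$.
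Its \emph{value} is the sum modulo 2 of the numbers of its marked cells.

\begin{oldlemma}[after Rivest and Shamir~\cite{RivestShamir}]\label{L:register}
If $2^\ell \geqslant 4t$, then a register can be given any $t$ values in succession,
using at most two marks for each. Its value can be read in time $O(2^\ell)$.
\end{oldlemma}
\begin{proof}
To add $\delta \ne 0$ to the value, mark one of the $2^{\ell-1}$ disjoint pairs $\{i, i+\delta\}$.
Fewer than $2t$ cells have been marked before, so some pair is free.
The first bit of the value is the parity of the second half of the block.
To find the other bits, add the second half to the first one on a work tape, and repeat.
\end{proof}

The passage from machines to grammars goes through a game.
Let $Y=\{0,1,?\}$.
A \emph{box game} is given by a number $c \geqslant 1$ and a language $K \subseteq (\Sigma \times \{0,1\} \times Y)^+$.
On a string $a_1 \ldots a_n$, it starts with a row of $cn$ closed boxes, labelled $a_1^c \ldots a_n^c$.
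In each move, Eve chooses any closed box and a bit $x$, and Adam gives an answer $y \in Y$.
The box, with label $a$, is then replaced by $(a,x,y)$.
When no closed boxes remain, Eve wins if the row is in $K$.
Note that the final row does not show the order of the moves.

\begin{lemma}\label{L:box}
For every $L \subseteq \Sigma^+$ in $\MTIME(n)$, there is a box game with $K \in \DTIME(n)$,
in which Eve has a winning strategy exactly on the strings in $L$.
\end{lemma}
\begin{proof}
Let a machine for $L$ halt within $c_0 n$ steps,
with two possible transitions, numbered 0 and 1, at each \emph{ordinary} (non-marking) step.
There is one \emph{cell box} for each cell of each card.
There is also a \emph{step box} $(t,\sigma,e)$ for each $1 \leqslant t \leqslant c_0 n$,
each tuple $\sigma$ of symbols that the card heads might scan, and each $e \in \{0,1\}$.
The cell boxes come first, card by card, and the step boxes follow in the order of $t$.
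This makes $cn$ boxes, for a constant $c$.
Eve \emph{takes} a box if she chooses $x=1$, and \emph{discards} it otherwise.

A partial computation is recorded by a set $P$ of taken boxes with answers in $\{0,1\}$, as follows.
The set contains the cell boxes of all marked cells.
For the $t$-th ordinary step, it contains one box $(t,\sigma,e)$, where $\sigma$ is what the card heads scanned at that step.
The number of the transition is $e$ if the step is existential, and is Adam's answer if it is universal.

The last configuration can be recovered from $P$ and the input in linear time.
Indeed, replay $|P|$ steps, taking the card symbols from the step boxes and changing only the state at marking steps.
Then read the contents of the cards from the cell boxes.
A box is \emph{legal} after $P$ if it extends the record by one step.
In a marking state, these are the boxes of the unmarked cells of the appropriate card.
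In any other non-halting state, they are the two step boxes with the next $t$ and the correct $\sigma$.

In a final row, let $P$ be the set of taken boxes answered by 0 or 1, and $P_?$ the set of those answered by ``?''.
The row is in $K$ if either $P_?$ is empty and the replay of $P$ ends in an accepting state,
or $P_?$ consists of a single box, which is legal after $P$.
This test is run with a linear clock. Its outcome is irrelevant when $P$ records no computation.

If the machine accepts, Eve takes legal boxes according to an accepting tree.
As soon as she reaches an accepting state or receives the answer ``?'', she discards all remaining boxes and wins.

If the machine rejects, then, as long as Eve takes only legal boxes,
Adam answers by 0 or 1 so that the recorded configuration does not lead to acceptance.
From the first illegal box that she takes onwards, he always answers ``?''.
At the end, $P$ records a computation that has not accepted.
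The set $P_?$ is empty, or consists of one illegal box, or has at least two elements. In each case Eve loses.
\end{proof}

\begin{lemma}\label{L:boxgrammar}
For every box game with $K \in \ATIME(n)$, the set $L$ of non-empty strings on which Eve has a winning strategy
is generated by a $(\SL,\vee)$-grammar.
\end{lemma}
\begin{proof}
Apply Lemmas~\ref{L:tower} and~\ref{L:cat} to $K_0=K$, with $\Sigma_0 = \Sigma \times \{0,1\} \times Y$
and with $\Lambda$ disjoint from $\Sigma$.
Write the categories $C_d$ using only $\SL$ and $\vee$.
Take new primitive categories $m$ and $u$,
and new symbols $t_{a,y}$, $b_a$, $\lambda$, $\mu$ with the following categories.
\begin{align*}
	C_{t_{a,y}} &= s \SL \bigl( (s \SL C_{(a,1,y)}) \vee (m \SL C_{(a,0,y)}) \bigr)
		& C_\lambda &= u \SL m \\
	C_{b_a} &= \Bigl( \bigvee_{y \in Y} C_{t_{a,y}} \Bigr) \SL \bigl( (u \SL m) \vee (u \SL s) \bigr)
		& C_\mu &= m \SL s
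\end{align*}
The strings $b_a\lambda\mu$, $t_{a,y}\mu$ and $t_{a,y}$ are called \emph{blocks}.
They denote a closed box with label $a$, the box $(a,0,y)$, and the box $(a,1,y)$, respectively.
Thus Eve chooses her bit by deciding whether $b_a$ absorbs $\lambda$ or $\lambda\mu$.
For $a \in \Sigma$, let $Z_1, \ldots, Z_{3c}$ be the categories of the symbols of $(b_a\lambda\mu)^c$, and let
\[
	C_a = s \SL \bigl( (\ldots(s \SL Z_{3c}) \SL \ldots) \SL Z_1 \bigr).
\]
The grammar assigns $C_a$ to $a$, and also assigns $s$ to $a$ if $a \in L$. Its target is $s$.

These categories implement the following rules on strings.
\begin{align}
	\alpha (b_a\lambda\mu)^c &\Rightarrow a\alpha \tag{R1}\\
	\alpha\, (a,1,y) &\Rightarrow t_{a,y}\alpha,
		& \alpha\, (a,0,y) &\Rightarrow t_{a,y}\mu\alpha \tag{R2}\\
	\{ \alpha t_{a,y} \beta \mid y \in Y \} &\Rightarrow \alpha b_a\lambda\mu\beta,
		& \{ \alpha t_{a,y} \beta \mid y \in Y \} &\Rightarrow \alpha b_a\lambda\beta \tag{R3}
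\end{align}

{\bf Every string in $L$ is generated.}
If each string $\gamma$ is read as the sequent $C_\gamma \to s$, then these rules preserve derivability,
provided that $\alpha$ is non-empty in (R1) and (R2).
For (R1) and (R2), argue as in Example~\ref{Ex:queue}, using $({\to}{\vee})$ for (R2).
The second rule in (R2) begins by passing from $C_\alpha, C_{(a,0,y)} \to s$ to $m \SL s, C_\alpha, C_{(a,0,y)} \to m$.
For (R3), apply $({\vee}{\to})$ and then $({\SL}{\to})$.
The left premise follows by $({\to}{\vee})$ from $u \SL m, m \SL s \to u \SL s$ or from $u \SL m \to u \SL m$.

Let $w \in L$ and $n=|w| \geqslant 2$, and apply the rules backwards, starting from $w$.
First, $n$ applications of (R1) produce the row of closed boxes.
Next, apply (R3) according to Eve's winning strategy, branching over Adam's answers.
On each branch, $cn$ applications of (R2) then produce the final row.
It belongs to $K$, so its sequent is derivable by Lemma~\ref{L:cat}(a,b).
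Strings of length 1 are generated directly.

{\bf Every generated string is in $L$.}
Let $\Omega$ consist of all the symbols above and a new symbol $\$$.
Choose the closure conditions so that the closed languages are those obeying (R3).
Let $S$ be the least language that contains $K_4 \cup \{\$\} \cup (L \cap \Sigma)$ and obeys (R0)--(R3).
By induction on the generation of $S$:
\begin{enumerate}
\item[(i)] no string in $S$ begins with $\mu$, and the only one containing $\$$ is $\$$ itself;
\item[(ii)] $S \cap \Lambda^+ = W$, and hence $S \cap \Sigma_0^+ = K$.
\end{enumerate}
Define a model by
\[
	\val{s} = S, \qquad \val{m} = \mu S \cup \{\$\}, \qquad \val{u} = \lambda\mu S \cup \{\lambda\$\},
\]
and $\val{p}=D_p$ for the non-terminals $p \ne s$. All these languages are closed.

\begin{claim}\label{Cl:symbols}
Every symbol $d \ne \$$ belongs to $\val{C_d}$.
\end{claim}

For $d \in \Lambda$, this is Lemma~\ref{L:cat}(c), and for $\lambda$ and $\mu$ it holds by definition.
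By~\eqref{E:equiv}, the disjuncts of a denominator may be treated separately.
Consider $t_{a,y}$.
If $\alpha \in \val{s \SL C_{(a,1,y)}}$, then $\alpha\,(a,1,y) \in S$.
If $\alpha \in \val{m \SL C_{(a,0,y)}}$, then $\alpha = \mu\alpha'$ with $\alpha'\,(a,0,y) \in S$.
In both cases, $t_{a,y}\alpha \in S$ by (R2).
Next, consider $b_a$.
If $\alpha \in \val{u \SL m} \cup \val{u \SL s}$, then $\alpha\$ \in \val{u}$,
and (i) gives $\alpha \in \{\lambda, \lambda\mu\}$.
The value of $\bigvee_y C_{t_{a,y}}$ is closed and contains all $t_{a,y}$, so it contains $b_a\alpha$.
Finally, consider $a \in \Sigma$.
If $\alpha$ is in the value of the denominator of $C_a$, then $\alpha(b_a\lambda\mu)^c \in S$,
and $a\alpha \in S$ by (R1). The claim is proved.

Let $\pi$ range over concatenations of blocks, possibly empty.
A \emph{position} is a non-empty string of one of two forms.
The string $v\pi$, with $v \in \Sigma^+$, denotes the row $\pi$ followed by the closed boxes for $v$.
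The string $\pi z$, with $z \in \Sigma_0^*$, denotes the row $z$ followed by $\pi$.

\begin{claim}\label{Cl:positions}
If a position is in $S$, then Eve can win the game starting from the row that it denotes.
\end{claim}

The proof is by induction on the generation of $S$.
A position in $\Sigma_0^+$ is winning by (ii), and one in $L \cap \Sigma$ by definition.
Any other position is obtained by (R1), (R2) or (R3).

\emph{Case 1:} (R1). The premise is a position denoting the same row.

\emph{Case 2:} (R2). By (i), $\alpha$ does not begin with $\mu$.
So the prefix $t_{a,y}$ or $t_{a,y}\mu$ in the rule is the entire first block,
and the premise is again a position denoting the same row.

\emph{Case 3:} (R3). The symbol $b_a$ in the rule begins a block $b_a\lambda\mu$.
In the premises, this block is replaced by $t_{a,y}$ for all $y$, or by $t_{a,y}\mu$ for all $y$.
These are all the outcomes of one move of Eve, and they are winning by the induction hypothesis.

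Now let $w$ be generated by the grammar.
By Claim~\ref{Cl:symbols} and since $L \cap \Sigma \subseteq S$,
each symbol of $w$ belongs to the value of each category assigned to it.
Then $w \in S$ by Lemma~\ref{L:sound}, and $w \in L$ by Claim~\ref{Cl:positions}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:disj}]
Lemmas~\ref{L:box} and~\ref{L:boxgrammar} show that (3) implies (2), which trivially implies (1).

{\bf From (1) to (3).}
The machine guesses the categories of the input symbols, obtaining a sequent of size $N=O(n)$.
Call its $N$ subformula occurrences \emph{nodes}.
The members of the antecedent are negative, and the succedent is positive.
A child has the sign of its parent, except that a denominator has the opposite sign.
Order the nodes by going through the members of the sequent from left to right and traversing each in preorder.
The children of a negative node are visited in the written order, and those of a positive node in the reverse order.

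\begin{claim}
Let $A_1, \ldots, A_j \to D$ be obtained from the initial sequent by applying rules backwards.
Then $D$ is its only positive member, and $A_1, \ldots, A_j, D$ is a cyclic shift of an increasing sequence of nodes.
\end{claim}

The statement about signs is clear from the rules.
The subtree of a member is an interval of the order containing no other member.
So, if the principal node is replaced by its two children in increasing order,
the sequence remains a cyclic shift of an increasing one.
For negative $A \cdot B$, $A \BS B$ and $B \SL A$, the children come as $(A,B)$, $(A,B)$ and $(B,A)$.
For positive ones, they come as $(B,A)$, $(B,A)$ and $(A,B)$.
In every rule, including the additive ones,
each premise is obtained from the resulting sequence by deletions and a cyclic shift. This proves the claim.

Thus a sequent is determined by its \emph{set} of nodes.
An application of a rule is specified by its name, the principal node,
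and at most one more node indicating the partition of the antecedent.
Given these data, one can test in linear time whether the rule applies, and compute the sets for its premises.

A set of nodes is stored on a card with two cells per node;
a node is in the set if exactly one of its cells is marked.
This suffices, because a node enters and leaves the sequent at most once along a branch.
The machine has two such cards, $X$ and $X'$.
A third card holds two registers for node numbers, each with between $4N$ and $8N$ cells.

The machine marks some cells of $X$ and checks that $X$ holds the initial sequent.
Then it either tests that $X$ holds an axiom and halts, or performs the following steps and repeats.
\begin{enumerate}
\item Guess the name of a rule, put at most four marks on the third card,
and check that the rule applies to $X$ at the nodes in the registers.
\item Universally choose a premise. Mark some cells of $X'$, and check that $X'$ holds this premise.
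\item Mark some cells of $X$, and check that $X$ and $X'$ hold the same set.
\end{enumerate}
The checks ensure that an accepting tree describes a derivation.
Conversely, every derivation can be followed, by Lemma~\ref{L:register}.
A branch has at most $N$ iterations, each with $O(1)$ steps apart from marking.
It makes $O(n)$ marks in total, and ends with one linear-time test.
\end{proof}

Both $\ATIME(n)$ and $\MTIME(n)$ are closed under reversal, so $\BS$ can be used instead of $\SL$ throughout.
Together with the results of Bar-Hillel et al.~\cite{BGS} and Pentus~\cite{Pentus},
this gives a complete classification.

\begin{corollary}\label{C:class}
Let $\mathcal{F} \subseteq \{\cdot,\BS,\SL,\wedge,\vee\}$ contain a division.
Then $\mathcal{F}$-grammars generate exactly those languages without the empty string that are
\begin{enumerate}
\item context-free, if $\mathcal{F}$ contains no additives;
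\item in $\ATIME(n)$, if $\mathcal{F}$ contains $\wedge$ but not $\vee$;
\item in $\MTIME(n)$, if $\mathcal{F}$ contains $\vee$.
\end{enumerate}
\end{corollary}

\section{Disjunction and Savitch's Theorem}\label{S:savitch}

The class $\MTIME(n)$ can be located among standard complexity classes.
Savitch's recursion places $\NSPACE(\sqrt{n})$ in $\ATIME(n)$~\cite{CKS}.
Marking gains a logarithmic factor in this recursion, since two marks can carry a logarithmic number of guessed bits.

\begin{theorem}\label{T:savitch}
$\NSPACE(\sqrt{n \log n}) \subseteq \MTIME(n) \subseteq \DSPACE(n \log n) \cap \DTIME(2^{O(n)})$.
\end{theorem}
\begin{proof}
A linear-time marking machine has $2^{O(n)}$ configurations, which can be evaluated by dynamic programming.
A branch is described by $O(n)$ choices of $O(\log n)$ bits each,
so a depth-first search needs space $O(n \log n)$. This gives the second inclusion.

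For the first one, encode the configurations of a given nondeterministic machine by $b=\Theta(\sqrt{n \log n})$ bits.
If it accepts, it does so within $2^b$ steps.
Choose $\ell$ with $4(b+1) \leqslant 2^\ell < 8(b+1)$.
A configuration is stored in $\lceil b/\ell \rceil$ registers,
which occupy $O(b^2/\log b) = O(n)$ cells, and so fit on a card.
By Lemma~\ref{L:register}, this card can be rewritten $b+1$ times, using at most $2\lceil b/\ell \rceil$ marks each time.

The marking machine has three such cards, whose roles are \emph{source}, \emph{target} and \emph{spare}.
It guesses the contents of the first two, and checks that they are the initial and an accepting configuration.
Then it repeats the following $b$ times.
It guesses a middle configuration by putting at most $2\lceil b/\ell \rceil$ marks on the spare card,
and universally exchanges the role of this card with that of the source or of the target.
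At the end, it accepts if the target equals the source or follows from it in one step.
By induction, with $j$ repetitions remaining, the machine accepts if and only if
the target is reachable from the source in at most $2^j$ steps.
The running time is $O(b^2/\ell + n) = O(n)$.
\end{proof}

\begin{corollary}\label{C:savitch}
If every $\MALC$-grammar is equivalent to one without disjunction,
or even if it just generates a language in $\DSPACE(n)$,
then $\NSPACE(n) \subseteq \DSPACE(n^2/\log n)$.
\end{corollary}
\begin{proof}
By Theorems~\ref{T:CKS}, \ref{T:conj}, \ref{T:disj} and~\ref{T:savitch},
either assumption gives $\NSPACE(\sqrt{n \log n}) \subseteq \DSPACE(n)$.
Now pad strings of length $m$ to length $n = \Theta(m^2/\log m)$, for which $\sqrt{n \log n} = \Theta(m)$.
\end{proof}

To our knowledge, the bound $\DSPACE(n^2)$ of Savitch~\cite{Savitch} is still the best known.

\section{The Empty String and Distributivity}\label{S:empty}

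Kuznetsov and Okhotin~\cite{KO} extended their embedding to languages with the empty string by passing to $\MALCs$.
The characterizations extend as well. As in their construction, the target category is no longer primitive.

\begin{theorem}
For grammars over $\MALCs$, Theorems~\ref{T:conj} and~\ref{T:disj} hold for all languages $L \subseteq \Sigma^*$.
\end{theorem}
\begin{proof}
Both simulations of grammars by machines remain valid when empty antecedents are allowed.
The empty input is handled by the finite control.

Conversely, let $L$ be in $\ATIME(n)$ or in $\MTIME(n)$.
For a new symbol $\#$, the language $L\#$ is in the same class, and the corresponding construction applies to it.
In $\MALCs$, the derivations given there are valid for strings of length 1 as well,
and Lemma~\ref{L:sound} was proved for $\MALCs$.
Hence $w \in L$ if and only if $C_w, C_\# \to s$ is derivable,
that is, if and only if $C_w \to s \SL C_\#$ is.
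The desired grammar assigns $C_a$ to each $a \in \Sigma$ and has the target $s \SL C_\#$.
\end{proof}

Finally, suppose that the calculus is extended with cut and with the distributivity axiom
$(A \vee B) \wedge C \to (A \wedge C) \vee (B \wedge C)$.
By Kanovich et al.~\cite[Thm.~6]{KKS2022}, this adds no derivable sequents using only $\BS$, $\SL$ and $\wedge$.
So $(\SL,\wedge)$-grammars and $(\BS,\SL,\wedge)$-grammars still characterize $\ATIME(n)$,
and Corollary~\ref{C:pspace} and Theorem~\ref{T:sep} remain true.

\section{Conclusion}

Lambek grammars with conjunction have been shown to be equivalent to alternating linear time,
and Lambek grammars with both additives to its extension by marking.
In each case, one division and one additive give the full power.
As a consequence, a fixed grammar can generate a PSPACE-complete language,
and Lambek grammars with conjunction are unconditionally stronger than conjunctive and Boolean grammars.

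Some questions are not settled here.
First, $\MALC$-grammars are separated from symbol-to-symbol images of conjunctive languages
only under the assumption $\mathrm{NP} \ne \mathrm{PSPACE}$.
Second, Corollary~\ref{C:savitch} is evidence that disjunction is stronger than conjunction, but not a proof,
and we do not know whether every language in $\MTIME(n)$ is context-sensitive.
Third, our proof of Theorem~\ref{T:disj} does not cover the distributive calculus,
so the exact power of distributive grammars with disjunction remains to be determined.

\end{document}
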